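\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[Simplicial volume and topological complexity]{Aspherical manifolds\\ with positive simplicial volume\\ need not have maximal topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological complexity of a closed $n$-manifold is at most~$2n$, and negatively curved manifolds attain this bound. Neofytidis asked whether all aspherical manifolds with positive simplicial volume attain it. We show that the answer is negative in every dimension $n\geq 7$: there are such manifolds of topological complexity at most $3n/2+3$. The examples are glued from products, and the upper bound comes from the commuting subgroups given by the factors.
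\end{abstract}

\maketitle

\section{Introduction}

\noindent
The homotopy invariants of an aspherical manifold are determined by its fundamental group, but they can be hard to read off from that group. For Farber's topological complexity~\cite{farber}, already the following problem is difficult: Which closed aspherical manifolds have the largest value that their dimension allows?

\begin{defi}
The \emph{topological complexity}~$\TC(X)$ of a path-connected space~$X$ is the least~$k$ such that $X\times X$ is covered by $k+1$ open sets on each of which the two projections to~$X$ are homotopic.
\end{defi}

A closed $n$-manifold~$M$ satisfies $\TC(M)\leq 2n$. Building on work of Farber and Mescher~\cite{fm}, Dranishnikov~\cite{dranishnikov} proved equality for aspherical manifolds with non-elementary hyperbolic fundamental group. Equality also holds for certain toral relatively hyperbolic groups~\cite{litoral} and for symplectically atoroidal manifolds~\cite{gm}. Neofytidis asked whether it holds for every aspherical manifold whose simplicial volume~$\|M\|$ is positive~\cite[Question~5.1(b)]{neofytidis}. We answer this question:

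\begin{thm}\label{mainthm}
For every $n\geq 7$ there is an oriented, closed, connected, aspherical $n$-manifold~$M$ with
\[ \|M\|>0 \qquad\text{and}\qquad \TC(M)\leq \lfloor 3n/2\rfloor+3<2n. \]
\end{thm}

Our construction gives no information in dimensions below~$7$.

The examples settle related questions as well. Capovilla, L\"oh, and Moraschini asked which spaces satisfy $\cat_{\mathrm{Am}}(X\times X)\leq\TC(X)$~\cite[Question~8.1]{clm}. Here, the amenable category $\cat_{\mathrm{Am}}$ is the least~$k$ for which there is a cover by $k+1$ open sets with amenable $\pi_1$-images. The inequality is known for classifying spaces of torsion-free hyperbolic groups~\cite{clm} and of right-angled Artin groups~\cite{liraag}. Neofytidis also asked whether a trivial centre forces an aspherical manifold to have maximal topological complexity~\cite[Question~5.5(a)]{neofytidis}.

\begin{cor}\label{maincor}
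The manifolds in Theorem~\ref{mainthm} satisfy $\cat_{\mathrm{Am}}(M\times M)=2n>\TC(M)$, and they can be chosen so that $\pi_1(M)$ has trivial centre.
\end{cor}

Our use of products has a parallel in L\"oh's proof that negatively curved manifolds are not dominated by products~\cite{loeh}, which was developed further by Kotschick and L\"oh~\cite{kl}: the factors of a product yield commuting subgroups, and the whole product becomes negligible as soon as one of these subgroups is. For the simplicial volume, the negligible subgroups are the amenable ones. For topological complexity, they are the subgroups of $\pi_1(M)\times\pi_1(M)$ that are conjugate into the diagonal~\cite{fglo}. This second notion depends on the ambient group, and we exploit this dependence. We build~$M$ so that any two of its points lie in a common product region with a factor~$F$ for which $F\times F$ collapses along negligible subgroups. The necessary conjugating elements live in a different part of~$M$. Commutativity makes the various collapses compatible with each other.

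The two halves of Theorem~\ref{mainthm} are instances of more general statements, which we formulate in Sections~\ref{tcsubsec} and~\ref{svsubsec}. All manifolds and submanifolds are piecewise linear.

\subsection{Small topological complexity -- star gluings}\label{tcsubsec}

The first statement concerns a variant of high-dimensional graph manifolds~\cite{fls} in which the fibres need not be tori.

\begin{defi}\label{stardef}
Let $b\geq 3$, and suppose that we are given
\begin{itemize}
\item oriented, closed, connected, aspherical manifolds $F_1,\dots,F_b$ of non-zero dimension,
\item an oriented, compact, connected surface~$B$ with $\partial B=\partial_1B\sqcup\dots\sqcup\partial_bB$, where each $\partial_iB$ is a non-empty union of circles,
\item oriented, compact, connected, aspherical manifolds~$Q_1,\dots,Q_b$ with $\partial Q_i=F_i\times\partial_iB$, all of whose boundary components are $\pi_1$-injective.
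\end{itemize}
We put
\[ P_0:=F_1\times\dots\times F_b\times B,\qquad P_i:=Q_i\times\prod_{j\neq i}F_j\quad\text{for $1\leq i\leq b$}. \]
The associated \emph{star gluing} is the closed manifold $P_0\cup P_1\cup\dots\cup P_b$ obtained by attaching each~$P_i$ to~$P_0$ along~$\partial P_i$ by the identity. We assume that the orientations fit together.
\end{defi}

A star gluing is a graph of aspherical spaces with $\pi_1$-injective edge maps. Hence it is aspherical, and its pieces are $\pi_1$-injective~\cite[Theorem~1B.11]{hatcher}.

Let $X$ be a connected complex, and let $\mathcal F$ be a \emph{family} of subgroups of~$\pi_1(X)$, i.e., a set of subgroups closed under conjugation and under passing to subgroups. An open set $U\subset X$ is \emph{$\mathcal F$-small} if the image of $\pi_1(U,x)$ lies in~$\mathcal F$ for all $x\in U$.

\begin{defi}\label{collapsedef}
Let $F$ be a closed, connected $d$-manifold with fundamental group~$\pi$. Let $\Theta$ be a finite set of isomorphisms $\theta\colon K_\theta\to K'_\theta$ between finitely generated free subgroups of~$\pi$, and let $\langle\Theta\rangle$ be the family in $\pi\times\pi$ generated by their graphs.
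\begin{itemize}
\item The set $\Theta$ is \emph{collapsing} if $F\times F$ is covered by $2d$ open $\langle\Theta\rangle$-small sets.
\item A manifold~$Q$ with a $\pi_1$-injective boundary component $F\times S^1$ \emph{realises}~$\Theta$ if every $\theta\in\Theta$ is the restriction of an inner automorphism of~$\pi_1(Q)$.
\end{itemize}
\end{defi}

\begin{thm}\label{tcthm}
Let $M$ be an $n$-dimensional star gluing as in Definition~\ref{stardef}. If each~$Q_i$ realises a collapsing set for~$F_i$, then
\[ \TC(M)\leq 2n-b+2. \]
\end{thm}

\subsection{Positive simplicial volume -- manifolds containing a product}\label{svsubsec}

The second statement shows that a single suitable piece forces positive simplicial volume, whatever is attached to it.

\begin{thm}\label{svthm}
Let $M$ be an oriented, closed, connected manifold that contains a $\pi_1$-injective submanifold $F\times Q$ of codimension~$0$ with the following properties:
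\begin{itemize}
\item The manifold $F$ is oriented, closed, and connected, and $\|F\|>0$.
\item The manifold $Q$ is oriented, compact, and connected, has non-empty boundary, and admits a map $(Q,\partial Q)\to(N,\{*\})$ of non-zero degree to an oriented, closed, connected hyperbolic manifold~$N$ of dimension at least~$2$.
\end{itemize}
Then $\|M\|>0$.
\end{thm}

Recall that $\|M\|$ is the infimum of the $\ell^1$-norms of the real fundamental cycles of~$M$. We use the following standard facts~\cite{vbc,frigerio}. We have $\|M\|>0$ if and only if some bounded cocycle evaluates non-trivially on~$[M]$, and such a cocycle can then be taken to come from a bounded cocycle of~$\pi_1(M)$. Closed hyperbolic manifolds have positive simplicial volume, and $\|M\times M'\|\geq\|M\|\cdot\|M'\|$. Amenable groups have trivial real bounded cohomology in non-zero degree.

Our examples have many non-amenable centralisers. Some are needed, because Neofytidis's question has a positive answer under the centraliser hypothesis of~\cite{loeh}:

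\begin{prop}\label{amenprop}
Let $M$ be an oriented, closed, connected manifold of dimension $n>0$ with $\|M\|>0$. If all non-trivial elements of~$\pi_1(M)$ have amenable centraliser, then $\TC(M)=2n$.
\end{prop}

\subsection*{Organisation}

Section~\ref{examplesec} constructs the pieces and deduces Theorem~\ref{mainthm} and Corollary~\ref{maincor} from Theorems~\ref{tcthm} and~\ref{svthm}. Section~\ref{proofsec} contains the proofs of these two theorems and of Proposition~\ref{amenprop}.

\section{Deriving the aspherical examples}\label{examplesec}

\noindent
To apply Theorem~\ref{tcthm}, we need collapsing sets and manifolds that realise them.

\subsection{Collapsing sets for hyperbolic manifolds}

Whether the number of small sets can be lowered by one is decided by a single obstruction class, as in the work of Costa and Farber~\cite{cf} and, for general families, of Espinosa Baro and Mescher~\cite{em}. We choose~$\Theta$ so that this class vanishes.

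\begin{prop}\label{collapseprop}
Every oriented, closed, connected hyperbolic manifold~$F$ of dimension $d\geq2$ admits a collapsing set.
\end{prop}

\begin{proof}
Let $\pi:=\pi_1(F)$, $\Gamma:=\pi\times\pi$, and $k:=2d$. We triangulate $W:=F\times F$ as a simplicial complex. Then the vertices of any simplex of the universal covering~$\widetilde W$ lie in different $\Gamma$-orbits.

\emph{Step~1: The set~$\Theta$.}
Let $w_1,\dots,w_m$ represent the orbits of vertices of~$\widetilde W$. We choose non-trivial elements $g_1,\dots,g_m\in\pi$ whose axes project to $m$ different closed geodesics. For a positive integer~$s$, we label the vertices equivariantly by
\[ \lambda(\gamma\cdot w_i):=\gamma\cdot(g_i^s,g_i^s)\in\Gamma. \]
For a simplex~$\tau$ of~$\widetilde W$, let $L_\tau\subset\Gamma$ be generated by the elements $\lambda(v)\lambda(v')^{-1}$, where $v$ and~$v'$ are vertices of~$\tau$. Then $L_{\gamma\tau}=\gamma L_\tau\gamma^{-1}$, and $L_\tau\subset L_\sigma$ whenever $\tau\subset\sigma$.

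Let $\sigma$ be a $k$-simplex with vertices $v_0,\dots,v_k$. The first coordinate of~$\lambda(v_j)$ has the form $y_j=a_j\,g_{i_j}^s$, where $a_j\in\pi$ does not depend on~$s$ and the indices $i_0,\dots,i_k$ are distinct. Let $g^+$ and $g^-$ denote the attracting and the repelling fixed point of~$g$ on the sphere at infinity. Two axes of elements of~$\pi$ with a common endpoint coincide, and no element of~$\pi$ reverses an axis. Therefore the $2k+2$ points
\[ a_j\cdot g_{i_j}^+,\qquad g_{i_j}^-\qquad(0\leq j\leq k) \]
are distinct. We choose small, pairwise disjoint neighbourhoods $U_j^+$ and~$U_j^-$ of them. For large~$s$, the element~$y_j$ maps the complement of~$U_j^-$ into~$U_j^+$. By the ping-pong lemma, $y_0,\dots,y_k$ then freely generate a free group, and hence so do $y_1y_0^{-1},\dots,y_ky_0^{-1}$. The same applies to the second coordinates.

The group~$L_\sigma$ is generated by the $k$ elements $\lambda(v_j)\lambda(v_0)^{-1}$ with $j\geq1$. So both projections $L_\sigma\to\pi$ are injective, and $L_\sigma$ is the graph of an isomorphism~$\theta_\sigma$ between free subgroups of rank~$k$. We fix an~$s$ that works for a finite set~$\Sigma$ of orbit representatives of the $k$-simplices, and we put $\Theta:=\{\theta_\sigma\mid\sigma\in\Sigma\}$. Then $L_\tau\in\langle\Theta\rangle$ for all simplices~$\tau$.

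\emph{Step~2: An equivariant map to a complex of dimension $k-1$.}
The coset $C_\tau:=L_\tau\cdot\lambda(v)$ does not depend on the vertex~$v$ of~$\tau$. We have $\gamma\cdot C_\tau=C_{\gamma\tau}$, and the stabiliser of~$C_\tau$ is~$L_\tau$. Let $E$ be the join of $k+1$ copies of the discrete $\Gamma$-set of all~$C_\tau$, numbered $0,\dots,k$. Sending the barycentre of~$\tau$ to the vertex~$C_\tau$ in the copy numbered~$\dim\tau$ defines a simplicial $\Gamma$-map~$f$ from the barycentric subdivision of~$\widetilde W$ to~$E$.

Let $Z$ be the $(k-1)$-skeleton of~$E$. It is $(k-2)$-connected and $k\geq4$, so the Hurewicz theorem gives $A:=\pi_{k-1}(Z)\cong H_{k-1}(Z;\Z)$. The $\Gamma$-maps $\widetilde W\to Z$ are the sections of the bundle $\widetilde W\times_\Gamma Z\to W$, and $f$ provides a section over the $(k-1)$-skeleton of the subdivision. The only obstruction to the existence of a global section is therefore the class in~$H^k(W;A)$ of the equivariant cocycle $\varrho\mapsto\partial f(\varrho)$~\cite[Part~III]{steenrod}. Poincar\'e duality identifies $H^k(W;A)$ with the coinvariants~$A_\Gamma$, and the obstruction with
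\[ \sum_\varrho \varepsilon(\varrho)\cdot\partial f(\varrho)\in A_\Gamma. \]
Here, $\varrho$ runs through the flags $\tau_0\subset\dots\subset\tau_k$ with $\dim\tau_j=j$ and $\tau_k\in\Sigma$, and $\varepsilon(\varrho)=\pm1$ compares the orientation given by the flag with that of~$\widetilde W$.

These flags come in pairs $\varrho,\varrho'$ that differ only in~$\tau_0$, which is one of the two vertices $v,v'$ of the edge~$\tau_1$. We have $\varepsilon(\varrho')=-\varepsilon(\varrho)$. The element $\gamma:=\lambda(v')\lambda(v)^{-1}$ maps $C_v=\{\lambda(v)\}$ to $C_{v'}=\{\lambda(v')\}$. It lies in~$L_{\tau_1}$ and thus fixes $C_{\tau_1},\dots,C_{\tau_k}$. Hence $f(\varrho')=\gamma\cdot f(\varrho)$, and the two summands cancel in~$A_\Gamma$. So there is a $\Gamma$-map $h\colon\widetilde W\to Z$.

\emph{Step~3: The cover.}
For $0\leq l\leq k-1$, let $O_l\subset Z$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $l$-simplices. These stars are pairwise disjoint and are permuted by~$\Gamma$. An element that preserves a simplex of~$Z$ fixes its vertices, so the stabiliser of each star lies in~$\langle\Theta\rangle$. The same then holds for the stabilisers of the components of~$h^{-1}(O_l)$. Thus the $k$ open sets $h^{-1}(O_l)/\Gamma$ are $\langle\Theta\rangle$-small, and they cover~$W$.
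\end{proof}

\subsection{Realising collapsing sets}

For hyperbolic factors we use Davis's reflection group trick~\cite{davis},~\cite[Section~11.1]{davisbook}.

\begin{prop}\label{davisprop}
Let $F$ be an oriented, closed, connected hyperbolic manifold of dimension $d\geq2$, and let $\Theta$ be as in Definition~\ref{collapsedef}. Then $\Theta$ is realised by an oriented, compact, connected, aspherical manifold~$Q$ all of whose boundary components are $\pi_1$-injective copies of $F\times S^1$.
\end{prop}

\begin{proof}
We start with $F\times S^1\times[0,1]$. For each $\theta\in\Theta$ we attach an orientable $1$-handle~$t_\theta$ to $F\times S^1\times\{1\}$. The new upper boundary is oriented, has dimension $d+1\geq3$, and carries the whole fundamental group. So the words
\[ t_\theta\, x\, t_\theta^{-1}\,\theta(x)^{-1},\qquad\text{where $\theta\in\Theta$ and $x$ runs through a free basis of~$K_\theta$,} \]
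are represented by disjoint framed circles in the upper boundary. Attaching $2$-handles along them gives an oriented manifold~$V$ with $\partial V=(F\times S^1)\sqcup\partial_+V$.

Relative to $F\times S^1$, the manifold~$V$ is homotopy equivalent to a graph of spaces with the single vertex space $F\times S^1$ and with one wedge of circles for each~$\theta$ as edge spaces. The edge maps induce the inclusions of the~$K_\theta$ and the isomorphisms~$\theta$. Hence $V$ is aspherical, $F\times S^1$ is $\pi_1$-injective in~$V$, and $V$ realises~$\Theta$.

We now reflect in~$\partial_+V$ only. Choose a flag triangulation of~$\partial_+V$, take its closed top-dimensional dual cells as mirrors, and let $C$ be the associated right-angled Coxeter group. Gluing copies of~$V$ indexed by~$C$ along the mirrors gives a connected manifold~$U$, whose boundary consists of copies of $F\times S^1$. If the copies of~$V$ are ordered by word length, then each one after the first meets the union of its predecessors in a contractible union of mirrors~\cite{davis}. Therefore $U$ is aspherical. The commutator subgroup of~$C$ has finite index and acts freely on~$U$, preserving the orientation. Let $Q$ be the quotient. It is compact and aspherical, and folding retracts it onto each copy of~$V$. So these copies are $\pi_1$-injective in~$Q$, and the claim follows.
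\end{proof}

\begin{rem}\label{circlerem}
For $F=S^1$, the set $\{\id_\Z\}$ is collapsing, because the torus is covered by two open annuli parallel to the diagonal. It is realised by any manifold with a $\pi_1$-injective boundary torus. We use the following one, as do Boileau and Wang~\cite{bw}.

Let $N$ be an oriented, closed, connected hyperbolic $3$-manifold. By a theorem of Myers~\cite{myers} and Thurston's hyperbolisation theorem, $N$ contains a null-homotopic knot whose complement is hyperbolic of finite volume. Its exterior~$Q$ is aspherical with $\pi_1$-injective boundary $S^1\times S^1$, and $\pi_1(Q)$ has trivial centre. The identity of~$N$ is homotopic to a map that is constant on the tubular neighbourhood of the knot. Restricting this map gives a map $(Q,\partial Q)\to(N,\{*\})$ of degree one.
\end{rem}

\subsection{Proof of Theorem~\ref{mainthm} and Corollary~\ref{maincor}}

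\begin{proof}[Proof (of Theorem~\ref{mainthm})]
Let $b:=\lfloor(n-1)/2\rfloor\geq3$. We choose oriented, closed, connected hyperbolic manifolds $F_1,\dots,F_{b-1}$, all of dimension~$2$ except that $F_1$ has dimension~$3$ if $n$ is even. For $i<b$, Propositions~\ref{collapseprop} and~\ref{davisprop} provide a manifold~$Q_i$ that realises a collapsing set for~$F_i$. Let $F_b:=S^1$, and let $Q_b$ be the knot exterior of Remark~\ref{circlerem}.

Let $B$ be a sphere with one hole for each boundary component of $Q_1\sqcup\dots\sqcup Q_b$. By reflecting the circles of~$\partial B$ where necessary, we identify $\partial Q_i$ with $F_i\times\partial_iB$ so that the orientations fit. The resulting star gluing~$M$ is aspherical and has dimension $2+\sum_i\dim F_i=n$. Theorem~\ref{tcthm} gives
\[ \TC(M)\leq 2n-b+2=\lfloor 3n/2\rfloor+3. \]
The piece $P_b=(F_1\times\dots\times F_{b-1})\times Q_b$ is $\pi_1$-injective, and its first factor has positive simplicial volume. By Remark~\ref{circlerem} and Theorem~\ref{svthm}, we obtain $\|M\|>0$.
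\end{proof}

\begin{proof}[Proof (of Corollary~\ref{maincor})]
We have $\|M\times M\|\geq\|M\|^2>0$. By Gromov's vanishing theorem~\cite{vbc}, the manifold $M\times M$ is not covered by $2n$ amenable open sets. Hence $\cat_{\mathrm{Am}}(M\times M)=2n$.

Let $M$ be the manifold just constructed, and let $z\in\pi_1(M)$ be central. Let $v$ be a vertex of the Bass--Serre tree with stabiliser $H=\pi_1(P_b)$. Then $H$ also fixes $z\cdot v$. The edge groups at~$v$ are proper subgroups of~$H$, so $z\cdot v=v$. Thus $z$ lies in the centre of $H=\pi_1(F_1)\times\dots\times\pi_1(F_{b-1})\times\pi_1(Q_b)$, which is trivial.
\end{proof}

\section{Proof of Theorems~\ref{tcthm} and~\ref{svthm}}\label{proofsec}

\noindent
We fix notation for star gluings in Section~\ref{notationsubsec} and study their product regions in Section~\ref{regionsubsec}. The two theorems are proved in Section~\ref{concludesubsec}, and Proposition~\ref{amenprop} in Section~\ref{amensubsec}.

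\subsection{Notation}\label{notationsubsec}

For a closed, connected manifold~$M$ with fundamental group~$G$, let $\D$ be the family in $G\times G$ generated by the diagonal. So a subgroup~$L$ lies in~$\D$ if and only if there is a $t\in G$ with $y=txt^{-1}$ for all $(x,y)\in L$. An open subset of $M\times M$ on which the two projections are homotopic is $\D$-small. If $M$ is aspherical, then the converse holds, because maps to~$M$ are classified by conjugacy classes of homomorphisms to~$G$ (cf.~\cite{fglo}).

Now let $M$ be as in Theorem~\ref{tcthm}, with base-point in~$P_0$, and let $\Theta_i$ be a collapsing set for~$F_i$ that is realised by~$Q_i$. Below, $J$ denotes a subset of $\{1,\dots,b\}$.
\begin{itemize}
\item We write $d_j:=\dim F_j$, and we view $\pi^{(j)}:=\pi_1(F_j)$ as a subgroup of~$G$ by means of~$P_0$.
\item We put $A_j:=F_j\times F_j$ and $A_J:=\prod_{j\in J}A_j$.
\item We cover $A_j$ by $2d_j$ open $\langle\Theta_j\rangle$-small sets. A subordinate partition of unity defines a map $p_j\colon A_j\to\Delta^{2d_j-1}$ to a simplex, and each fibre of~$p_j$ lies in one of the covering sets. We put $p_J:=\prod_{j\in J}p_j$.
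\item We let $M_J$ be the union of~$P_0$ and all~$P_i$ with $i\in\{1,\dots,b\}\setminus J$, and we set $X:=M\times M$ and $X_J:=M_J\times M_J$.
\item For $x\in X$, we put $J(x):=\{j\mid x\in X_{\{j\}}\}$.
\end{itemize}

\subsection{The product regions and their fundamental groups}\label{regionsubsec}

\begin{enumerate}
\item\label{splititem}
\emph{We have $X_J=\bigcap_{j\in J}X_{\{j\}}$, and $|J(x)|\geq b-2$ for all $x\in X$. There are splittings $X_J=A_J\times R_J$ with compact, connected polyhedra~$R_J$. For $J\subset J'$, the inclusion $X_{J'}\subset X_J$ is the product of~$\id_{A_J}$ and an inclusion $A_{J'\setminus J}\times R_{J'}\subset R_J$.}

\begin{proof}
The set $M_{\{j\}}$ is the complement of the interior of~$P_j$, and a point of~$M$ lies in at most one of these interiors. This proves the first two claims. Each piece of~$M_J$ has the factor $\prod_{j\in J}F_j$, and the gluing maps are the identity on it. So $M_J$ is the product of this factor and a connected manifold, compatibly for all~$J$. Taking squares gives the splittings.
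\end{proof}

\item\label{commitem}
\emph{The groups $\pi^{(1)},\dots,\pi^{(b)}$ commute with each other. For every $\theta\in\Theta_i$ there is an element $t_\theta\in G$ that centralises~$\pi^{(j)}$ for all $j\neq i$ and satisfies $t_\theta\, x\,t_\theta^{-1}=\theta(x)$ for all $x\in K_\theta$.}

\begin{proof}
The first claim holds already in~$\pi_1(P_0)$. For the second, we move the base-point in the $B$-direction to the boundary component at which $Q_i$ realises~$\Theta_i$. This identifies $\pi_1(P_i)=\pi_1(Q_i)\times\prod_{j\neq i}\pi^{(j)}$ with a subgroup of~$G$, without changing the subgroups~$\pi^{(j)}$. We can then choose $t_\theta$ in the factor~$\pi_1(Q_i)$.
\end{proof}

\item\label{diagitem}
\emph{For $j\in J$, let $L_j\subset\pi^{(j)}\times\pi^{(j)}$ be a member of~$\langle\Theta_j\rangle$. Then the subgroup of $G\times G$ generated by all~$L_j$ lies in~$\D$.}

\begin{proof}
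The groups $\pi^{(j)}\times\pi^{(j)}$ commute with each other. Hence, after a single conjugation, each~$L_j$ is contained in the graph of some $\theta_j\in\Theta_j$. Let $t$ be the product of the elements~$t_{\theta_j}$, in any order. If $x\in K_{\theta_j}$, then both $x$ and~$\theta_j(x)$ lie in~$\pi^{(j)}$ and therefore commute with~$t_{\theta_i}$ for all $i\neq j$. So $txt^{-1}=\theta_j(x)$. Thus every~$L_j$ lies in the subgroup $\{(g,tgt^{-1})\mid g\in G\}$.
\end{proof}

\item\label{fibreitem}
\emph{For all $(a,r)\in A_J\times R_J$, the set $p_J^{-1}(p_J(a))\times\{r\}$ has a $\D$-small open neighbourhood in~$X$.}

\begin{proof}
This set is contained in $O:=\prod_{j\in J}O_j\times O'$, where $O_j\subset A_j$ is open and $\langle\Theta_j\rangle$-small and $O'$ is a contractible open neighbourhood of~$r$ in~$R_J$. Because $R_J$ is connected, the inclusion of $A_J\times\{r\}$ induces, up to conjugation, the standard inclusion of $\prod_{j\in J}(\pi^{(j)}\times\pi^{(j)})$ into $G\times G$. By part~\ref{diagitem}, all $\pi_1$-images of~$O$ lie in~$\D$. The set $O$ is open in the subpolyhedron~$X_J$, which is a deformation retract of an open subset of~$X$. The preimage of~$O$ under the retraction is the required neighbourhood.
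\end{proof}

\item\label{quotitem}
\emph{There is a continuous map $p\colon X\to Y$ onto a compact metrisable space of covering dimension at most $2n-b+2$ whose fibres are sets as in part~\ref{fibreitem}.}

\begin{proof}
We write $x\sim_Jx'$ if $x=(a,r)$ and $x'=(a',r)$ lie in $A_J\times R_J$ and $p_J(a)=p_J(a')$. This is a closed condition. If $x\sim_Jx'$, then part~\ref{splititem} shows that $J(x)=J(x')\supset J$ and that $x\sim_{J(x)}x'$. Hence the union of the relations~$\sim_J$ is a closed equivalence relation on~$X$, and the class of~$x$ is a set as in part~\ref{fibreitem} with $J=J(x)$. Let $p\colon X\to Y$ be the quotient map. Then $Y$ is compact and metrisable.

By part~\ref{splititem}, the set $\{x\mid J(x)=J\}$ has the form $A_J\times R_J^\circ$ with $R_J^\circ$ open in~$R_J$, and it is empty unless $|J|\geq b-2$. For compact $C\subset R_J^\circ$, the image $p(A_J\times C)$ is homeomorphic to $p_J(A_J)\times C$. Its dimension is at most
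\[ \sum_{j\in J}(2d_j-1)+\Bigl(2n-\sum_{j\in J}2d_j\Bigr)=2n-|J|. \]
Countably many such compact sets, all with $|J|\geq b-2$, cover~$Y$. The countable sum theorem~\cite{engelking} gives $\dim Y\leq 2n-b+2$.
\end{proof}
\end{enumerate}

\subsection{Completing the proofs}\label{concludesubsec}

\begin{proof}[Proof (of Theorem~\ref{tcthm})]
Let $k:=2n-b+2$. The map~$p$ of part~\ref{quotitem} is closed. By part~\ref{fibreitem}, the space~$Y$ therefore has an open cover by sets with $\D$-small preimage. Since $\dim Y\leq k$, this cover has an open refinement that is a union of $k+1$ collections of pairwise disjoint sets~\cite{ostrand}. The union of each collection again has $\D$-small preimage. So $M\times M$ is covered by $k+1$ open $\D$-small sets. As $M$ is aspherical, $\TC(M)\leq k$.
\end{proof}

For Theorem~\ref{svthm} we extend a cocycle from one piece to all of~$M$ by summing over the lifts of that piece. The sum is controlled by the median of a triple in the dual tree, a device that we take from~\cite{bbfipp}. There the edge groups are amenable. Here, the hypothesis on~$Q$ replaces amenability.

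\begin{proof}[Proof (of Theorem~\ref{svthm})]
We write $G:=\pi_1(M)$, $n:=\dim M$, $m:=\dim N$, and $q\colon(Q,\partial Q)\to(N,\{*\})$ for the given map. We describe singular cochains by invariant functions of the vertices of lifted simplices; no continuity is required.

Because $\|F\|>0$, there is a bounded, $\pi_1(F)$-invariant cocycle $c_F\colon\widetilde F^{\,n-m+1}\to\R$ with $\langle c_F,[F]\rangle\neq0$. Let $c_N\colon\widetilde N^{m+1}\to\R$ be the signed volume of geodesic simplices. It is a bounded invariant cocycle, it vanishes whenever two arguments agree, and $\langle c_N,[N]\rangle=\vol N$. On $\widetilde F\times\widetilde N$ we consider the bounded cocycle
\[ c_0\bigl((x_0,y_0),\dots,(x_n,y_n)\bigr):=c_N(y_0,\dots,y_m)\cdot c_F(x_m,\dots,x_n). \]

We call the components of the preimage of $F\times Q$ in~$\widetilde M$ \emph{blocks}. They are closed and pairwise disjoint. Let $T$ be a block and let $H\subset G$ be its stabiliser. By $\pi_1$-injectivity, $T$ is a universal covering of $F\times Q$. So $\id_F\times q$ lifts to an equivariant map $\varphi\colon T\to\widetilde F\times\widetilde N$, and the $\widetilde N$-coordinate of~$\varphi$ is constant on each boundary component of~$T$.

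Since $\widetilde M$ is simply connected, each component of $\widetilde M\setminus T$ is bounded by exactly one boundary component of~$T$. As $H$ acts freely, we can choose an $H$-equivariant map of sets $r\colon\widetilde M\to T$ that is the identity on~$T$ and sends each component of $\widetilde M\setminus T$ into the boundary component that bounds it. Then
\[ c_T(z_0,\dots,z_n):=c_0\bigl(\varphi r(z_0),\dots,\varphi r(z_n)\bigr) \]
is an $H$-invariant cocycle on~$\widetilde M$. Translation by~$G$ defines such a cocycle for every block. By construction, and because $m\geq2$:
\begin{itemize}
\item[$(*)$] If two of the points $z_0,z_1,z_2$ lie in the closure of the same component of $\widetilde M\setminus T$, then $c_T(z_0,\dots,z_n)=0$.
\end{itemize}

Fix $z_0,\dots,z_n$. If $c_T(z_0,\dots,z_n)\neq0$, then either $T$ contains one of $z_0,z_1,z_2$, or these three points lie in three different components of $\widetilde M\setminus T$. The first case occurs for at most three blocks. The second occurs for at most one. Indeed, suppose it occurs for~$T$, and let $T'$ be another block. Then $T'$ lies in one component~$D$ of $\widetilde M\setminus T$. Two of the three points lie in the connected set $\widetilde M\setminus D$, which misses~$T'$, so $T'$ does not separate them. Consequently,
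\[ c:=\sum_Tc_T \]
is a well-defined $G$-invariant cocycle with $\|c\|_\infty\leq4\,\|c_0\|_\infty$.

We evaluate $c$ on a triangulation of~$M$ in which $F\times Q$ is a subcomplex. By~$(*)$, the $n$-simplices that do not belong to $F\times Q$ contribute~$0$. For an $n$-simplex of $F\times Q$, only the block containing its lift contributes. The cocycle~$c_0$ vanishes on $F\times\{*\}$ and so defines a relative class, and we obtain
\[ \langle c,[M]\rangle=\bigl\langle(\id_F\times q)^*c_0,\,[F\times Q,F\times\partial Q]\bigr\rangle=\pm\deg q\cdot\vol N\cdot\langle c_F,[F]\rangle\neq0. \]
Since $c$ is bounded, $\|M\|>0$.
\end{proof}

\subsection{Amenable centralisers}\label{amensubsec}

\begin{proof}[Proof (of Proposition~\ref{amenprop})]
Let $G:=\pi_1(M)$, $\Gamma:=G\times G$, and $X:=M\times M$. \emph{Assume} that $\TC(M)<2n$. Then $X$ is covered by $2n$ open $\D$-small sets. The group~$\Gamma$ acts on~$G$ by $(a,a')\cdot g:=ag{a'}^{-1}$, and every member of~$\D$ has a fixed point. Let $Z$ be the join of $2n$ copies of this $\Gamma$-set. To each component of the preimage in~$\widetilde X$ of the $l$-th covering set we assign, equivariantly, a point of the $l$-th copy that is fixed by its stabiliser. A partition of unity then yields a $\Gamma$-map $\widetilde X\to Z$. Hence the classifying map $X\to B\Gamma$ factors through $Z\times_\Gamma E\Gamma$ up to homotopy.

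Let $u$ be a bounded homogeneous $n$-cocycle of~$G$ with $\langle u,[M]\rangle\neq0$. The bounded cocycle
\[ w:=(\pr_1^*u-\pr_2^*u)\cup\pr_2^*u \]
of~$\Gamma$ vanishes on the diagonal, and $\langle w,[X]\rangle=\pm\langle u,[M]\rangle^2\neq0$. To reach a contradiction, we show that $w$ becomes trivial in $H^{2n}(Z\times_\Gamma E\Gamma;\R)$.

Let $C^{p,q}$ consist of the $\Gamma$-equivariant maps from the set of $p$-simplices of~$Z$ to $\ell^\infty(\Gamma^{q+1})$, with differentials $\delta$ in~$p$ and $d$ in~$q$. At a given simplex, $d$ computes the bounded cohomology of its stabiliser. Forgetting boundedness maps this double complex to one that computes $H^*(Z\times_\Gamma E\Gamma;\R)$. Call a simplex \emph{constant} if all its vertices are copies of one element of~$G$. The stabiliser of a non-constant simplex embeds into the centraliser of a non-trivial element, so it is amenable.

Because $w$ vanishes on the diagonal, there is a $\psi_0\in C^{0,2n-1}$ with $d\psi_0=w$ whose value at a vertex depends only on the underlying element of~$G$. Then $\delta\psi_0$ is $d$-closed and vanishes on constant simplices. Suppose that $p<2n-1$ and that $\psi_p\in C^{p,2n-1-p}$ is such that $\delta\psi_p$ has these two properties. By amenability, there is a $\psi_{p+1}$ with $d\psi_{p+1}=\delta\psi_p$ that vanishes on constant simplices, and $\delta\psi_{p+1}$ again has the two properties. Finally, $\delta\psi_{2n-1}=0$ because $\dim Z=2n-1$. With suitable signs, the sum of the~$\psi_p$ is a primitive of~$w$ in the total complex.
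\end{proof}

\end{document}
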